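\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=16cm,textheight=22cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mb}{\mathbb{M}}

\title[The Lane-Emden system on Cartan-Hadamard models: a short proof]{The Lane-Emden system on Cartan-Hadamard models:\\ a short proof of the structure and rigidity theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lane-Emden system; Model manifolds; Shooting method; Stochastic completeness.}
\subjclass[2020]{Primary: 58J05; 35J47. Secondary: 35B53; 34A12; 34D05.}

\begin{document}

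\begin{abstract}
We give a short and self-contained proof of the theorems of Muratori and Soave on positive radial solutions of the critical or supercritical Lane-Emden system on a Cartan-Hadamard model manifold. The initial data of such solutions fill a curve if the manifold is stochastically complete and a strip if it is not, and the energy can be finite only in the Euclidean space, with critical exponents. We shoot with truncated nonlinearities, so that every trajectory is global and unique. The main work at infinity then reduces to one equivalence: on a stochastically incomplete model, a solution has finite energy if and only if both of its components tend to zero.
\end{abstract}

\maketitle

\section{Introduction}

The Lane-Emden equation $-\Delta u=u^p$ has a Hamiltonian analogue in two unknowns, the \emph{Lane-Emden system}
\begin{equation}\label{LE}
-\Delta u=v^q\,,\qquad -\Delta v=u^p\,,\qquad u,v>0\,,
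\end{equation}
where $p,q>0$. We consider its radial solutions on a spherically symmetric \emph{Cartan-Hadamard manifold} $\Mb^n$ (complete, simply connected and nonpositively curved) of dimension $n\ge3$, in the \emph{critical or supercritical} range
\begin{equation}\label{crit-sup}
\frac1{p+1}+\frac1{q+1}\le\frac{n-2}{n}\,.
\end{equation}
Muratori and Soave \cite{MS} described all of these solutions. They found that the picture depends on whether $\Mb^n$ is stochastically complete (Theorem \ref{T1}) or incomplete (Theorem \ref{T2}), and that finite energy forces $\Mb^n$ to be flat (Theorem \ref{T3}). The aim of this paper is to prove the three theorems, in full, by a simpler argument.

\subsection{Motivation and earlier work}

For the scalar equation in $\R^n$ we refer to \cite{QS}. Radial solutions on the hyperbolic space were studied in \cite{MaSa,BGGV}, and on more general models in \cite{BFG}. The role of stochastic completeness emerged in \cite{MS0}: for critical or supercritical powers on a Cartan-Hadamard model, positive radial solutions tend to zero in the complete case and to a positive constant in the incomplete one. The same paper contains the scalar version of Theorem \ref{T3}. Subcritical powers on models of polynomial volume growth are treated in \cite{DMS}.

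For the system in $\R^n$, positive radial solutions exist precisely when \eqref{crit-sup} holds. Nonexistence is due to Mitidieri \cite{Mit}. Existence was proved by Lions \cite{Lio} in the critical case, where the solutions have finite energy, and by Serrin and Zou \cite{SZ1,SZ2}, via shooting, in the whole range. A form of the shooting method based on degree theory was developed in \cite{LGZ,Li}.

On a curved model there is no scaling invariance, and the limits at infinity need not vanish. The proof in \cite{MS}, which is the only one we know of, faces two main difficulties. First, \eqref{crit-sup} allows one exponent to be less than $1$, so the nonlinearity may fail to be Lipschitz exactly where a trajectory changes sign. Second, on a stochastically incomplete model one must show that $u$ and $v$ cannot both tend to zero, without any assumption on the precise growth of the metric. We shall see that each of them can be overcome in a few lines.

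\subsection{Basic notions and main results}

A noncompact \emph{model manifold} $\Mb^n$ has global polar coordinates in which the metric reads $dr^2+\psi^2(r)\,g_{\mathbb S^{n-1}}$. Here $\psi\in C^1([0,+\infty))\cap C^\infty((0,+\infty))$ is positive for $r>0$, with $\psi(0)=0$ and $\psi'(0)=1$. Cartan-Hadamard models correspond to convex $\psi$, and $\R^n$ to $\psi(r)=r$. We write
\[
S(r):=\psi^{n-1}(r)\,,\qquad V(r):=\int_0^r S\,ds\,,\qquad \Theta(r):=\frac{V(r)}{S(r)}\,,
\]
and we note that $\Theta(r)\sim r/n$ as $r\to0$. The model is stochastically complete exactly when $\Theta\notin L^1(\R^+)$, see \cite{Gri}; the reader may take this as the definition.

Radial solutions of \eqref{LE} are the solutions of
\begin{equation}\label{CP}
\begin{cases}
(Su')'+S\,v^q=0\,,\quad (Sv')'+S\,u^p=0 & \text{for } r>0\,,\\
u(0)=\xi\,,\quad v(0)=\eta\,,\quad u'(0)=v'(0)=0\,,
\end{cases}
\end{equation}
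with $\xi,\eta>0$, that are \emph{globally positive}, that is, defined and positive on $[0,+\infty)$. Their components decrease, and we denote their limits at infinity by $\ell_u$ and $\ell_v$. The five statements below are those of \cite[Section 1]{MS}.

\begin{theorem}[Stochastically complete models]\label{T1}
Let $\Mb^n$, $n\ge3$, be a Cartan-Hadamard model with $\Theta\notin L^1(\R^+)$, and let $p,q>0$ satisfy \eqref{crit-sup}. For every $\xi>0$ there is exactly one $\eta=\eta(\xi)>0$ for which \eqref{CP} has a globally positive solution. This solution has $\ell_u=\ell_v=0$, and $\xi\mapsto\eta(\xi)$ is a continuous, strictly increasing bijection of $(0,+\infty)$.
\end{theorem}

\begin{theorem}[Stochastically incomplete models]\label{T2}
Let $\Mb^n$, $n\ge3$, be a Cartan-Hadamard model with $\Theta\in L^1(\R^+)$, and let $p,q>0$ satisfy \eqref{crit-sup}. There are continuous, strictly increasing bijections $\eta_m,\eta_M$ of $(0,+\infty)$, and a constant $C$, such that
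\[
0<\eta_M(\xi)-\eta_m(\xi)\le C\qquad\forall\xi>0\,,
\]
and \eqref{CP} has a globally positive solution if and only if $\eta_m(\xi)\le\eta\le\eta_M(\xi)$. Its limits satisfy
\[
\begin{cases}
\ell_u>0\,,\ \ell_v=0 & \text{if } \eta=\eta_m(\xi)\,,\\
\ell_u>0\,,\ \ell_v>0 & \text{if } \eta_m(\xi)<\eta<\eta_M(\xi)\,,\\
\ell_u=0\,,\ \ell_v>0 & \text{if } \eta=\eta_M(\xi)\,.
\end{cases}
\]
\end{theorem}

\begin{theorem}[Rigidity]\label{T3}
Let $\Mb^n$, $n\ge3$, be a Cartan-Hadamard model, let $p,q>0$ satisfy \eqref{crit-sup}, and let $(u,v)$ be a globally positive solution of \eqref{CP}. If one of the integrals
\begin{equation}\label{energies}
E:=\int_0^{+\infty}u'v'\,S\,dr\,,\qquad \int_0^{+\infty}u^{p+1}S\,dr\,,\qquad \int_0^{+\infty}v^{q+1}S\,dr
\end{equation}
is finite, then all three are finite, equality holds in \eqref{crit-sup}, and $\Mb^n$ is isometric to $\R^n$.
\end{theorem}

Along the way we recover the nonexistence result on balls and the extension to some models whose curvature changes sign.

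\begin{proposition}\label{balls}
Let $\Mb^n$, $n\ge3$, be a Cartan-Hadamard model, and let $p,q>0$ satisfy \eqref{crit-sup}. For $\xi,\eta,R>0$, no solution of \eqref{CP} that is positive on $[0,R)$ satisfies $u(R)=v(R)=0$.
\end{proposition}

\begin{corollary}\label{general}
In Theorems \ref{T1}--\ref{T3} and Proposition \ref{balls}, the convexity of $\psi$ can be replaced by the convexity of $\mathcal V:=V^{\frac{pq-1}{2(p+1)(q+1)}}$.
\end{corollary}

\subsection{Strategy and paper organization}

We keep the shooting scheme of Serrin and Zou, which rests on two disjoint open sets of initial data. From \cite{MS} we take the Pohozaev function, the ordering lemma, and the idea of exchanging the two components to prove bijectivity. All of these are proved again below. The simplification comes from the following changes (numbers refer to the arXiv version of \cite{MS}).

\smallskip
(i) We extend the nonlinearities by their \emph{positive parts}, rather than as odd functions. The device is standard, and here it makes the Cauchy problem globally well posed for all $p,q>0$, since the system decouples as soon as one component reaches zero. The shooting sets are then immediately open, and for $\Theta\in L^1(\R^+)$ the limits $\ell_u,\ell_v$ are continuous on the whole quadrant of initial data. This removes the need for the continuation and transversality estimates of \cite[Lemmas 2.4 and 3.2]{MS} and for the chain of results \cite[Lemmas 4.2--4.6]{MS}.

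\smallskip
(ii) If $\Theta\in L^1(\R^+)$, then \emph{vanishing at infinity implies finite energy}. The reason is that, for $p\ge1$, the single function $u^p+v$ satisfies a linear inequality. This replaces the three-case analysis of the ratio $v/u^p$ in \cite[Proposition 4.1]{MS}. In the same spirit, one inequality for the product $uv$ bounds the width of the strip, in place of \cite[Proposition 4.7]{MS}.

\smallskip
(iii) On every model, \emph{finite energy implies vanishing at infinity}, by the Cauchy-Schwarz inequality. Theorem \ref{T3} then follows with no distinction of cases, and without the dyadic argument of \cite[Lemma 5.1]{MS} or the Euclidean existence theorem of \cite{Lio}.

\smallskip
Section \ref{prel} deals with the truncated problem and its basic identities, and Section \ref{exist} with the shooting argument. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{structure}, Theorem \ref{T3} in Section \ref{rigid}, and Corollary \ref{general} in Section \ref{gen}.

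\section{Preliminary properties of the truncated problem}\label{prel}

We set $t_+:=\max\{t,0\}$ and
\[
\alpha:=\frac1{p+1}\,,\qquad\beta:=\frac1{q+1}\,,\qquad\kappa:=1-\alpha-\beta=\frac{pq-1}{(p+1)(q+1)}\,.
\]
Condition \eqref{crit-sup} reads $\kappa\ge2/n$; in particular, $pq>1$. If $\psi$ is convex, then $\psi^n=n\int_0^rS\psi'\,ds\le n\psi'V$, and hence $\Theta'=1-(n-1)\psi'V/\psi^n\le1/n$. Therefore
\begin{equation}\label{H}
2\Theta'\le\kappa\qquad\text{on }(0,+\infty)\,.
\end{equation}
From now on we assume only that $\Mb^n$ is a noncompact model and that \eqref{crit-sup} and \eqref{H} hold. The problem and these assumptions are invariant under the exchange $(u,p,\xi)\leftrightarrow(v,q,\eta)$, which we call \emph{symmetry}.

\subsection{Global existence and ordering lemmas}

For $\xi,\eta>0$ we study the truncated problem
\begin{equation}\label{TP}
-S(r)u'(r)=\int_0^rv_+^q\,S\,ds\,,\qquad -S(r)v'(r)=\int_0^ru_+^p\,S\,ds\,,\qquad (u,v)(0)=(\xi,\eta)\,.
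\end{equation}
As long as both components are positive, this is the integrated form of \eqref{CP}. Every solution of \eqref{TP} has $u'<0$ and $v'<0$ for $r>0$, since the integrands are nonnegative, and positive near the origin. This monotonicity gives, whatever the signs of $u$ and $v$,
\begin{equation}\label{basic}
v_+^q\,\Theta\le-u'\le\eta^q\,\Theta\,,\qquad u_+^p\,\Theta\le-v'\le\xi^p\,\Theta\,.
\end{equation}

\begin{lemma}\label{wp}
Problem \eqref{TP} has exactly one solution on each interval $[0,b]$, and hence on $[0,+\infty)$. For every $r$, the values $u(r)$ and $v(r)$ depend continuously on $(\xi,\eta)\in(0,+\infty)^2$.
\end{lemma}

\begin{proof}
The solutions are the fixed points in $C([0,b];\R^2)$ of the map
\[
\Phi(u,v):=\bigl(\xi-\mathcal T(v_+^q),\ \eta-\mathcal T(u_+^p)\bigr)\,,\qquad \mathcal Tf(r):=\int_0^r\frac1{S(s)}\int_0^sf\,S\,dt\,ds\,.
\]
We have $|(\mathcal Tf)'(r)|\le\Theta(r)\max_{[0,r]}|f|$. Let $L:=(\xi^p+\eta^q)\sup_{(0,b]}\Theta$. Then $\Phi$ is continuous, and it preserves the set of pairs of nonincreasing $L$-Lipschitz functions that start from $(\xi,\eta)$. This set is compact and convex, so Schauder's theorem provides a fixed point.

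Given two solutions $(u_1,v_1)$ and $(u_2,v_2)$, let $R$ be the first point where one of the four components vanishes, with $R=b$ if there is none. On each compact subinterval of $[0,R)$ the components stay in a compact subset of $(0,+\infty)$, where the powers are Lipschitz. There, $d(r):=\max_{[0,r]}(|u_1-u_2|+|v_1-v_2|)$ satisfies $d(r)\le C\int_0^r d(s)\,ds$, so $d=0$ by Gronwall's lemma. Thus the solutions agree on $[0,R]$. If $R<b$, we may assume by symmetry that $u_1(R)=u_2(R)=0$. Both $u_1$ and $u_2$ are negative after $R$, whence $(u_1)_+=(u_2)_+$ on all of $[0,b]$. The second equation in \eqref{TP} now gives $v_1=v_2$, and then the first gives $u_1=u_2$.

Finally, if $(\xi_k,\eta_k)\to(\xi,\eta)$, the corresponding solutions are precompact in $C([0,b];\R^2)$ by \eqref{basic} and the Ascoli-Arzel\`a theorem. Every limit point is a fixed point of $\Phi$, so by uniqueness the whole sequence converges to the solution with data $(\xi,\eta)$.
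\end{proof}

The next lemma is \cite[Lemma 2.7]{MS}, with essentially the same proof. For \eqref{TP} it holds on the whole half-line.

\begin{lemma}\label{order}
Let $(u_1,v_1)$ and $(u_2,v_2)$ solve \eqref{TP} with distinct data such that $\xi_1\ge\xi_2$ and $\eta_1\le\eta_2$. Then $u_1-u_2$ and $v_2-v_1$ are strictly increasing on $[0,+\infty)$. In particular, if both solutions are globally positive,
\begin{equation}\label{order-lim}
\ell_{u_1}-\ell_{u_2}>\xi_1-\xi_2\ge0\,,\qquad \ell_{v_2}-\ell_{v_1}>\eta_2-\eta_1\ge0\,.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may assume $\eta_1<\eta_2$. Let $[0,b)$ be the largest interval on which $v_2>v_1$. On $(0,b)$, the first equation in \eqref{TP} gives $(u_1-u_2)'>0$, because $(v_2)_+^q-(v_1)_+^q$ is nonnegative there, and positive near $0$. Hence $u_1>u_2$ on $(0,b)$, and in the same way the second equation gives $(v_2-v_1)'>0$. So $v_2-v_1\ge\eta_2-\eta_1>0$ on $[0,b)$, which forces $b=+\infty$.
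\end{proof}

\subsection{The Pohozaev and energy identities}

For a solution of \eqref{TP}, define
\[
F:=u'v'+\alpha\,u_+^{p+1}+\beta\,v_+^{q+1}\,,\qquad P:=VF+S\,(\alpha\,uv'+\beta\,u'v)\,.
\]
The equations give
\[
F'=-2\,\frac{S'}{S}\,u'v'\,,\qquad (Suv')'=S\,\bigl(u'v'-u_+^{p+1}\bigr)\,,\qquad (Su'v)'=S\,\bigl(u'v'-v_+^{q+1}\bigr)\,.
\]
Since $VS'/S^2=1-\Theta'$, we obtain, using \eqref{H},
\begin{equation}\label{poho}
P'=(2\Theta'-\kappa)\,S\,u'v'\le0\quad\text{on }(0,+\infty)\,,\qquad P(0)=0\,.
\end{equation}

\begin{lemma}\label{notboth}
Every solution of \eqref{TP} satisfies $\max\{u(r),v(r)\}>0$ for all $r\ge0$.
\end{lemma}

\begin{proof}
If $u(r)\le0$ and $v(r)\le0$, then $r>0$ and $P(r)\ge V(r)u'(r)v'(r)>0$, contrary to \eqref{poho}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{balls}]
Such a solution would solve \eqref{TP} on $[0,R]$ and violate Lemma \ref{notboth} at $r=R$.
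\end{proof}

Now let $(u,v)$ be globally positive, and let $E\in(0,+\infty]$ be as in \eqref{energies}. Substituting \eqref{TP} for $Sv'$ or for $Su'$, and changing the order of integration, we find
\begin{equation}\label{energy}
E=\int_0^{+\infty}(u-\ell_u)\,u^p\,S\,dr=\int_0^{+\infty}(v-\ell_v)\,v^q\,S\,dr\,.
\end{equation}
Moreover, $S|v'|$ and $S|u'|$ are increasing, so at every $r>0$
\begin{equation}\label{tail}
(u-\ell_u)\,S\,|v'|\le\int_r^{+\infty}u'v'\,S\,ds\,,\qquad (v-\ell_v)\,S\,|u'|\le\int_r^{+\infty}u'v'\,S\,ds\,.
\end{equation}

\begin{proposition}\label{flat}
If a globally positive solution satisfies both $E<+\infty$ and $\ell_u=\ell_v=0$, then $\psi(r)\equiv r$ and equality holds in \eqref{crit-sup}.
\end{proposition}

\begin{proof}
By \eqref{tail} and $F\ge0$, we have $P(r)\ge-(\alpha+\beta)\int_r^{+\infty}u'v'S\,ds$, and the right-hand side tends to $0$ as $r\to+\infty$. In view of \eqref{poho}, this gives $P\equiv0$, hence $2\Theta'\equiv\kappa$. Since $\Theta\sim r/n$ at the origin, we get $\kappa=2/n$ and $V/V'=\Theta=r/n$. So $V$ is a multiple of $r^n$ and $\psi$ is a multiple of $r$, and $\psi'(0)=1$ yields $\psi(r)=r$.
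\end{proof}

\section{Existence of globally positive solutions}\label{exist}

The shooting argument does not depend on the integrability of $\Theta$, and it yields all the admissible data at once.

\begin{proposition}\label{shoot}
For every $\xi>0$ there are numbers $0<\eta_m(\xi)\le\eta_M(\xi)<+\infty$ such that, for the solution of \eqref{TP},
\begin{align*}
A&:=\{\eta>0:\ u(r)<0\text{ for some }r\}=(\eta_M(\xi),+\infty)\,,\\
B&:=\{\eta>0:\ v(r)<0\text{ for some }r\}=(0,\eta_m(\xi))\,.
\end{align*}
Problem \eqref{CP} has a globally positive solution if and only if $\eta_m(\xi)\le\eta\le\eta_M(\xi)$.
\end{proposition}

\begin{proof}
The sets $A$ and $B$ are open by Lemma \ref{wp}. They are disjoint by Lemma \ref{notboth}, since a negative component stays negative. By Lemma \ref{order}, raising $\eta$ lowers $u$ and raises $v$. So $\eta\in A$ implies $[\eta,+\infty)\subset A$, and $\eta\in B$ implies $(0,\eta]\subset B$.

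To see that neither set is empty, let $T:=\int_0^1\Theta\,ds$. The upper bounds in \eqref{basic} give $v\ge\eta-T\xi^p$ and $u\ge\xi-T\eta^q$ on $[0,1]$. The lower bounds then give
\[
u(1)\le\xi-T\,(\eta-T\xi^p)_+^q\,,\qquad v(1)\le\eta-T\,(\xi-T\eta^q)_+^p\,.
\]
Thus $u(1)<0$ for large $\eta$, and $v(1)<0$ for small $\eta$. This proves that $A$ and $B$ have the stated form. If $\eta\notin A\cup B$, both components are nonnegative and strictly decreasing on $[0,+\infty)$, hence positive.
\end{proof}

\section{Structure of the existence region: proof of Theorems \ref{T1} and \ref{T2}}\label{structure}

For a globally positive solution, integrating the lower bounds in \eqref{basic} gives
\begin{equation}\label{lim}
\ell_v^q\int_1^r\Theta\,ds\le u(1)\,,\qquad \ell_u^p\int_1^r\Theta\,ds\le v(1)\qquad\forall r>1\,.
\end{equation}
In particular,
\begin{equation}\label{sc}
\Theta\notin L^1(\R^+)\qquad\Longrightarrow\qquad\ell_u=\ell_v=0\,.
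\end{equation}
We first describe the two boundary curves, on complete and incomplete models alike.

\begin{proposition}\label{curves}
For a globally positive solution with data $(\xi,\eta)$,
\begin{equation}\label{iff}
\ell_v=0\iff\eta=\eta_m(\xi)\,,\qquad\qquad \ell_u=0\iff\eta=\eta_M(\xi)\,.
\end{equation}
Both $\eta_m$ and $\eta_M$ are continuous, strictly increasing bijections of $(0,+\infty)$.
\end{proposition}

\begin{proof}
We claim that $\ell_v=0$ at $\eta=\eta_m(\xi)$ and $\ell_u=0$ at $\eta=\eta_M(\xi)$. By \eqref{sc}, we may assume $\Theta\in L^1(\R^+)$. Then \eqref{basic} shows that every solution of \eqref{TP}, positive or not, has finite limits $\ell_u,\ell_v$, with
\[
0\le u(r)-\ell_u\le\eta^q\int_r^{+\infty}\Theta\,ds\,,\qquad 0\le v(r)-\ell_v\le\xi^p\int_r^{+\infty}\Theta\,ds\,.
\]
The convergence is locally uniform in $(\xi,\eta)$, so $\ell_u$ and $\ell_v$ are continuous functions of the data by Lemma \ref{wp}. By Proposition \ref{shoot}, $\ell_v<0$ for $\eta<\eta_m(\xi)$ and $\ell_v\ge0$ at $\eta_m(\xi)$. Likewise, $\ell_u<0$ for $\eta>\eta_M(\xi)$ and $\ell_u\ge0$ at $\eta_M(\xi)$. The claim follows. For fixed $\xi$, \eqref{order-lim} says that both limits are strictly monotone in $\eta\in[\eta_m(\xi),\eta_M(\xi)]$, which proves \eqref{iff}.

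Let $\Gamma_u$ and $\Gamma_v$ be the sets of data of globally positive solutions with $\ell_u=0$ and with $\ell_v=0$, respectively. By \eqref{iff}, they are the graphs of $\eta_M$ and $\eta_m$, so each contains exactly one point with any given $\xi>0$. By symmetry, each also contains exactly one point with any given $\eta>0$. Hence $\eta_M$ and $\eta_m$ are bijections. By \eqref{order-lim}, neither set contains two points with $\xi_1>\xi_2$ and $\eta_1\le\eta_2$. So both bijections are strictly increasing, and therefore continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{sc} and \eqref{iff} we have $\eta_m=\eta_M$. The statement now follows from \eqref{sc} and Propositions \ref{shoot} and \ref{curves}.
\end{proof}

\subsection{The stochastically incomplete case}

It remains to show that the two curves never meet and stay at a bounded distance. The first fact will come from the next proposition, whose proof uses neither \eqref{H} nor any condition on the exponents other than $pq\ge1$. It is akin to the known integrability of the Green function on stochastically incomplete models, see \cite{BPS}.

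\begin{proposition}\label{key}
Let $\Theta\in L^1(\R^+)$. If a globally positive solution has $\ell_u=\ell_v=0$, then $E<+\infty$.
\end{proposition}

\begin{proof}
Since $pq\ge1$, we may assume by symmetry that $p\ge1$. Set
\[
w:=u^p+v\,,\qquad M(r):=\int_0^rw\,S\,ds\,.
\]
The function $w$ decreases to $0$, and $u^{p-1}v^q\le w^{1-1/p+q}\le w(0)^{q-1/p}\,w$ because $q\ge1/p$. As $u^{p-1}$ is nonincreasing, \eqref{TP} yields the linear inequality
\begin{equation}\label{linear}
-Sw'=p\,u^{p-1}\int_0^rv^q\,S\,ds+\int_0^ru^p\,S\,ds\le\int_0^r\bigl(p\,u^{p-1}v^q+u^p\bigr)S\,ds\le K M\,,
\end{equation}
where $K:=1+p\,w(0)^{q-1/p}$. The quotient $M/V$ is the mean of the decreasing function $w$ over the ball of radius $r$, so it is nonincreasing. Integrating \eqref{linear} from $r$ to $+\infty$, after dividing by $S$, we therefore get
\[
w(r)\le K\int_r^{+\infty}\frac MV\,\Theta\,ds\le K\,\frac{M(r)}{V(r)}\int_r^{+\infty}\Theta\,ds\,.
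\]
An integration by parts, this bound and \eqref{linear} give
\[
M(r)=w(r)V(r)-\int_0^rw'\,V\,ds\le K M(r)\int_r^{+\infty}\Theta\,ds+K\int_0^rM\,\Theta\,ds\,.
\]
Choose $r_0$ with $K\int_{r_0}^{+\infty}\Theta\,ds\le1/2$. Since $M$ is increasing, it follows that
\[
M(r)\le\frac12\,M(r)+K\int_0^{r_0}M\,\Theta\,ds\qquad\forall r\ge r_0\,.
\]
Hence $M$ is bounded, and \eqref{energy} gives $E\le\xi\int_0^{+\infty}u^pS\,dr\le\xi\sup M<+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $\eta_m(\xi)=\eta_M(\xi)$ for some $\xi$. By \eqref{iff}, the corresponding solution has $\ell_u=\ell_v=0$, so $E<+\infty$ by Proposition \ref{key}. Proposition \ref{flat} then gives $\Theta=r/n$, which is not integrable. Thus $\eta_m<\eta_M$, and Propositions \ref{shoot} and \ref{curves} yield all the assertions except the upper bound on $\eta_M-\eta_m$.

To prove it, take the solution with data $(\xi,\eta_M(\xi))$, and define $\delta>0$ by $1+\delta=1/(\alpha+\beta)$. Since $uv=(u^{p+1})^\alpha(v^{q+1})^\beta\le(u^{p+1}+v^{q+1})^{\alpha+\beta}$, the lower bounds in \eqref{basic} give
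\[
-(uv)'\ge\bigl(u^{p+1}+v^{q+1}\bigr)\,\Theta\ge(uv)^{1+\delta}\,\Theta\,,\qquad\text{that is,}\qquad\bigl((uv)^{-\delta}\bigr)'\ge\delta\,\Theta\,.
\]
We integrate over $(0,1)$, and use \eqref{lim} and $\ell_v\le v(1)$:
\[
\ell_v^{q+1}\int_1^{+\infty}\Theta\,ds\le u(1)\,v(1)\le\left(\delta\int_0^1\Theta\,ds\right)^{-1/\delta}.
\]
So $\ell_v$ is bounded independently of $\xi$. Finally, $\eta_M(\xi)-\eta_m(\xi)<\ell_v$ by \eqref{order-lim}.
\end{proof}

\section{Finite energy and rigidity: proof of Theorem \ref{T3}}\label{rigid}

The converse of Proposition \ref{key} holds on every noncompact model and for all $p,q>0$.

\begin{lemma}\label{vanish}
If a globally positive solution has $E<+\infty$, then $\ell_u=\ell_v=0$.
\end{lemma}

\begin{proof}
Let $z:=u-\ell_u>0$. By \eqref{basic} and \eqref{tail}, we have $z^{p+1}V\le z\,u^pV\le z\,S\,|v'|\le E$, that is, $z\le(E/V)^\alpha$. Using \eqref{basic} again, together with $1/\Theta=V'/V$, we obtain
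\[
\ell_v^q\le|z'|\,\frac{V'}{V}\le E^{\alpha/2}\cdot\frac{|z'|}{z^{1/2}}\cdot\frac{V'}{V^{1+\alpha/2}}\qquad\text{on }(0,+\infty)\,.
\]
The last two factors are integrable on $(1,+\infty)$, with integrals at most $2z(1)^{1/2}$ and $\frac2\alpha V(1)^{-\alpha/2}$. By the Cauchy-Schwarz inequality, the constant $\ell_v^{q/2}$ is integrable on $(1,+\infty)$ as well. Hence $\ell_v=0$, and $\ell_u=0$ by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{energy}, $E$ does not exceed either of the other two integrals in \eqref{energies}, so it is finite. Lemma \ref{vanish} gives $\ell_u=\ell_v=0$. Then \eqref{energy} shows that the three integrals are equal, and Proposition \ref{flat} shows that the exponents are critical and $\psi(r)\equiv r$.
\end{proof}

\section{More general models: proof of Corollary \ref{general}}\label{gen}

\begin{proof}[Proof of Corollary \ref{general}]
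The convexity of $\psi$ was used only to obtain \eqref{H}. Since $\mathcal V=V^{\kappa/2}$, we have
\[
\mathcal V'=\frac{\kappa\,\mathcal V}{2\,\Theta}\,,\qquad \mathcal V''=\frac{\kappa\,\mathcal V}{4\,\Theta^2}\,(\kappa-2\Theta')\,,
\]
so \eqref{H} is equivalent to the convexity of $\mathcal V$.
\end{proof}

\end{document}
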